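\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The shear-free part of the Goldberg--Sachs theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the shear-free part of the Goldberg--Sachs theorem to Einstein spacetimes of every dimension, with no assumption on the twist, the rank of the optical matrix or the asymptotics. Wherever the Weyl tensor is nonzero, a geodesic multiple Weyl aligned null direction has the following properties:
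(i) it is shear-free on a two-dimensional quotient of its screen;
(ii) in type II(abd), it preserves an orthogonal complex structure on a four-dimensional quotient;
(iii) in type III, its optical matrix is the direct sum of one shear-free $2\times2$ block and zero.
The last statement removes the genericity hypothesis from a theorem of Pravda, Pravdov\'a, Coley and Milson.
\end{abstract}

\section{Introduction}

Let $(M^n,g)$, $n\ge4$, be an Einstein spacetime, that is, a Lorentzian manifold whose Ricci tensor is a constant multiple of $g$. Let $C$ be its Weyl tensor. A null vector field $\ell$ is called a {\it multiple Weyl aligned null direction} (multiple WAND) \cite{CMPP} if
\begin{equation}\label{wand}
C(\ell,X,Y,Z)=0\qquad\text{for all }X,Y,Z\perp\ell .
\end{equation}
If $\ell$ is geodesic, its {\it optical matrix} is the endomorphism $\rho X=\nabla_X\ell$ of the Euclidean {\it screen} $V=\ell^\perp/\mathbb R\ell$. The trace, the skew part and the trace-free symmetric part of $\rho$ are the expansion, the twist and the shear.

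For $n=4$ and $C\neq0$, the Goldberg--Sachs theorem \cite{GS} says that (\ref{wand}) holds exactly when $\ell$ is geodesic and shear-free. This theorem underlies the theory of algebraically special solutions, including the discovery of the Kerr metric. Its geodesic part was extended to all dimensions by Durkee and Reall \cite{DR}: an Einstein spacetime with a multiple WAND has a geodesic one. The shear-free part is false as stated when $n>4$, as black strings show. Finding the condition on $\rho$ that replaces it is the higher-dimensional Goldberg--Sachs problem; see \cite[Section 1.2.3]{Re}, and \cite[Section 1.1]{KO} for its recent status.

To describe what is known, choose a null vector $N$ with $g(\ell,N)=1$ and identify $V$ with $\{\ell,N\}^\perp$. For $X,Y,Z,U\in V$ put
\[
\Phi(X,Y)=C(\ell,X,N,Y),\qquad K(X,Y,Z,U)=C(X,Y,Z,U).
\]
These tensors do not depend on $N$. We say that $C$ has {\it type II} if $(\Phi,K)\ne0$, which includes type D, and {\it type II(abd)} if $\Phi=0\neq K$. A nonzero $C$ with $\Phi=0$ and $K=0$ has type III or N.

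Pravda, Pravdov\'a, Coley and Milson \cite{PPCM} determined $\rho$ in type N. They did so in type III provided that $n=5$, or the twist vanishes, or $C$ satisfies a genericity condition. Ortaggio, Pravda, Pravdov\'a and Reall \cite{OPPR} solved the problem for $n=5$, and showed that the resulting conditions on $\rho$ do not imply (\ref{wand}). For $n\ge6$ and vanishing twist, Ortaggio, Pravda and Pravdov\'a \cite{OPP3} proved that the symmetric matrix $\rho$ has a double eigenvalue, and two pairs of equal eigenvalues in type II(abd). With twist, there are results for Kerr--Schild metrics \cite{OPP1}, for invertible $\rho$ under a fall-off condition \cite{OPP2}, and for type II in dimension six \cite{OPP4,TP}. Taghavi-Chabert \cite{TC} proved an integrability theorem under a stronger degeneracy condition on $C$ together with a genericity assumption.

\medskip
In this paper we prove a form of the theorem that holds for every geodesic multiple WAND.

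\begin{theorem}\label{main}
Let $\ell$ be a geodesic multiple WAND of an Einstein spacetime $(M^n,g)$, $n\ge4$, and let $p$ be a point where $C\ne0$. Then each of the following assertions holds at $p$ in a suitable orthonormal basis of the screen.

\smallskip
{\rm (i)} The optical matrix has the form
\begin{equation}\label{form}
\rho=\begin{pmatrix}S&0\\ *&*\end{pmatrix},\qquad
S=\begin{pmatrix}a&b\\-b&a\end{pmatrix},\quad a,b\in\mathbb R .
\end{equation}

{\rm (ii)} If $C$ has type II(abd) near $p$, then $n\geq 6$ and
$\rho=\left(\begin{smallmatrix}S_4&0\\ *&*\end{smallmatrix}\right)$,
where $S_4$ is a $4\times4$ matrix that commutes with an orthogonal complex structure of $\mathbb R^4$.

\smallskip
{\rm (iii)} If $C$ has type III or N near $p$, then
$\rho=\left(\begin{smallmatrix}S&0\\ 0&0\end{smallmatrix}\right)$
with $S$ as in {\rm(\ref{form})}.
\end{theorem}

For $n=4$, assertion (i) is the classical statement that $\ell$ is shear-free. For symmetric $\rho$, assertions (i) and (ii) reduce to the results of \cite{OPP3} quoted above. In (iii) only type III is new.

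The blocks cannot be enlarged, and the starred entries are in general unrestricted. Indeed, every matrix (\ref{form}) with $S=0$ occurs, and for $n\ge7$ so does every matrix in (ii) with $S_4$ a real scalar (Proposition \ref{sharp}). We do not claim that every matrix (\ref{form}) with $S\neq0$ occurs. When $\operatorname{rank}\rho\ge n-3$ there are further restrictions already for $n=5$ \cite{OPPR}, and we do not determine them here.

One says that $\ell$ satisfies the {\it optical constraint} \cite{OPP1} if $\rho\rho^T$ and $\rho+\rho^T$ are linearly dependent.

\begin{cor}\label{cor}
Let $\ell$ and $p$ be as in Theorem \ref{main}.

{\rm (i)} If $C$ has type III near $p$, then $\rho$ is normal, has rank $0$ or $2$, and satisfies the optical constraint.

{\rm (ii)} If all eigenvalues of $\rho$ are real, then $\rho$ has an eigenspace of dimension at least two.
\end{cor}

Our method comes from Kim's classification of vacuum static spaces with harmonic curvature \cite{Kim}. There a frame is transported by the flow of a geodesic vector field, so that the geometry depends explicitly on one parameter. The eigenvalues of the shape operator then appear as poles, and the curvature equations restrict the poles that can occur. A comparison of poles is also used in \cite{OPP3}. Both papers work in an orthonormal eigenframe, which is not available in the presence of twist.

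We transport the whole screen by the flow of $\ell$ and let the affine parameter become complex. The eigenvalues of $\rho$ correspond to complex caustics. The main point is that the Weyl tensor can be singular at a caustic only if $\rho^T$ has an isotropic eigenvector. If there is none, the Weyl tensor is entire in the affine parameter, and its behaviour at infinity forces it to vanish. Assertion (ii) uses the same transported frame, and (iii) is proved algebraically.

\medskip
Section 2 collects the Bianchi identities, and Section 3 writes them in the transported frame. Sections 4, 5 and 6 treat types II, II(abd) and III. In Section 7 we prove Theorem \ref{main} and give the examples.

\section{Preliminaries}

Rescaling $\ell$ multiplies $\rho$ by a function, so we assume $\nabla_\ell\ell=0$. Put $d=n-2$ and let $e_1,\dots,e_d$ be an orthonormal basis of $V$. We identify vectors with $1$-forms, and bilinear forms with matrices by $B(X,Y)=\la X,BY\ra$. The inner product is extended complex bilinearly to $V_{\mathbb C}$. A nonzero vector $\xi$ is {\it isotropic} if $\la\xi,\xi\ra=0$. A subspace is isotropic if the inner product vanishes identically on it.

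Put $F=\Phi-\Phi^T$, $\varphi=\tr\Phi$ and $\Ric K(Y,U)=\sum_iK(e_i,Y,e_i,U)$. Since $C$ is a trace-free curvature tensor, we have
\begin{equation}\label{alg}
C(\ell,N,X,Y)=F(X,Y),\quad C(\ell,N,\ell,N)=\varphi,\quad \Ric K=-\Phi-\Phi^T .
\end{equation}
Put also $\psi_X(Y,Z)=\psi(X;Y,Z)=C(N,X,Y,Z)$ and $\tau(X)=C(N,\ell,N,X)$. Then
\begin{equation}\label{cyc}
\psi(W;X,Y)=\psi(X;W,Y)-\psi(Y;W,X),\qquad \tau(X)=\sum_i\psi(e_i;X,e_i).
\end{equation}
When $\Phi$ and $K$ vanish and $C\neq0$, the type is III if $\psi\ne0$ and N if $\psi=0$.

The next two lemmas are known components of the Bianchi identity \cite{PPCM,DPPR}; the first is (3.6)--(3.7) of \cite{OPPR}. We include derivations to fix the signs. A prime denotes the derivative along $\ell$ in a frame that is parallel along $\ell$.

\begin{lemma}\label{B2}
For $X,Y,Z,U\in V$ set
\begin{align*}
T(X,Y,Z,U)={}&K(X,Y,Z,U)-\la X,Y\ra F(Z,U)\\
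&-\la X,Z\ra\Phi(Y,U)+\la X,U\ra\Phi(Y,Z).
\end{align*}
Then
\begin{gather}
\Phi'+(\Phi+F+\varphi I)\rho=0,\label{b1}\\
K'(X,Y,Z,U)+T(\rho X,Y,Z,U)-T(\rho Y,X,Z,U)=0.\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
As $g$ is Einstein, $C$ satisfies the second Bianchi identity. Give $\ell$, $V$ and $N$ the weights $1$, $0$ and $-1$. Differentiating a frame vector lowers its weight by at most one. For $X\in V$, the part of $\nabla_X$ that lowers the weight is
\begin{equation}\label{lower}
\ell\mapsto\rho X,\qquad Y\mapsto-\la\rho X,Y\ra N,\qquad N\mapsto0 .
\end{equation}
Suppose that all components of $C$ of weight greater than $k$ vanish on an open set. Then $\nabla C$ vanishes there, in every direction, on arguments of total weight at least $k+2$. On arguments of total weight $k+1$, the value of $-\nabla_XC$ is the sum of the four terms obtained by applying (\ref{lower}) to one argument of $C$.

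By (\ref{wand}) this applies with $k=0$, and gives
\begin{align*}
(\nabla_YC)(\ell,N,\ell,X)&=\la X,(\Phi+F+\varphi I)\rho Y\ra,\\
(\nabla_XC)(\ell,Y,Z,U)&=-T(\rho X,Y,Z,U).
\end{align*}
Now (\ref{b1}) and (\ref{b2}) are the Bianchi identities with arguments $(\ell,N,Y;\ell,X)$ and $(\ell,X,Y;Z,U)$, the cyclic sum being taken over the first three.
\end{proof}

We write $\hat U=\rho^TU$ and $\alpha=\sum_i\hat e_i\wedge e_i$, so that $\alpha(X,Y)=\la\rho X,Y\ra-\la\rho Y,X\ra$.

\begin{lemma}\label{B3}
Suppose that $\Phi$ and $K$ vanish on an open set. Then, on that set,
\begin{gather}
\psi(Y;\rho X,Z)+\la\rho X,Z\ra\tau(Y)\quad\text{is symmetric in }X,Y,\label{c1}\\
\alpha\wedge\psi(\,\cdot\,;U,W)+\hat U\wedge\psi_W-\hat W\wedge\psi_U=0 .\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
Use the same rule with $k=-1$. The expression in (\ref{c1}) equals $-(\nabla_XC)(N,Y,\ell,Z)$, and
\begin{align*}
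(\nabla_XC)(Y,Z,U,W)={}&\la\rho X,Y\ra\psi(Z;U,W)-\la\rho X,Z\ra\psi(Y;U,W)\\
&+\la\rho X,U\ra\psi(W;Y,Z)-\la\rho X,W\ra\psi(U;Y,Z).
\end{align*}
The claims are the Bianchi identities for $(N,X,Y;\ell,Z)$ and $(X,Y,Z;U,W)$.
\end{proof}

\begin{lemma}[\cite{PPCM}; \cite{DPPR}, Lemma 5]\label{typeN}
If $C$ has type N on an open set, then at each point of that set $\rho$ has the form in Theorem \ref{main} {\rm(iii)}.
\end{lemma}

\section{The Bianchi identity in a transported frame}

Fix $p$, let $r$ be the affine parameter of the ray through $p$ with $r(p)=0$, and put $\rho_0=\rho(p)$. We identify the screens along the ray by parallel transport.

The flow of $\ell$ preserves $\ell$ and $g(\ell,\cdot)$. Hence it induces linear maps $J(r)$ of the screen, with $J(0)=I$ and $J'=\rho J$. By (\ref{wand}) and the Einstein equation, the Riemann tensor satisfies $R(\ell,X,\ell,Y)=0$ for $X,Y\in V$. So the Jacobi equation reads $J''=0$, and
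\[
J=I+r\rho_0,\qquad \rho J=\rho_0 .
\]
Evaluated on transported vectors $Jx$ and $Jy$, the equations (\ref{b1}) and (\ref{b2}) become
\begin{gather}
\Phi'Jy+(\Phi+F+\varphi I)\rho_0y=0,\label{j1}\\
K'(Jx,Jy,Z,U)+T(\rho_0x,Jy,Z,U)-T(\rho_0y,Jx,Z,U)=0.\label{j2}
\end{gather}

Let $\mathcal W$ be the space of pairs $z=(\Phi,K)$, where $\Phi$ is a complex matrix and $K$ is a complex algebraic curvature tensor with $\Ric K=-\Phi-\Phi^T$. Then (\ref{j1}) and (\ref{j2}) form an overdetermined linear system for a function with values in $\mathcal W$:
\begin{equation}\label{sys}
P(r)z'=Q(r)z,\qquad P(r)(\Phi,K)=\big(\Phi J,\ K(J\,\cdot,J\,\cdot,\cdot,\cdot)\big).
\end{equation}
Its coefficients $P$ and $Q$ are polynomials in $r$, so it makes sense for all $r\in\mathbb C$. We call the zeros of $\det J$ the {\it caustics}.

\section{Analysis of the Bianchi identity for type II}

This section is devoted to the following statement.

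\begin{prop}\label{p2}
If $(\Phi,K)\ne0$ at $p$, then $\rho_0^T$ has an isotropic eigenvector.
\end{prop}

Throughout the section we assume that $\rho_0^T$ has no isotropic eigenvector, and we shall show that $z=0$. Every complex plane contains an isotropic vector. So each eigenspace of $\rho_0^T$ is a line spanned by a non-isotropic vector.

\subsection{Analysis at the caustics}

\begin{lemma}\label{inj}
Let $\xi\in V_{\mathbb C}$ satisfy $\la\xi,\xi\ra=1$, and let $(\Phi,K)\in\mathcal W$. If $\Phi Y=0$ and $K(X,Y,\cdot,\cdot)=0$ for all $X,Y\in\xi^\perp$, then $(\Phi,K)=0$.
\end{lemma}

\begin{proof}
By pair symmetry, $K$ is determined by the components $K(\xi,Y,\xi,U)$ with $Y,U\in\xi^\perp$. For these,
\[
K(\xi,Y,\xi,U)=\Ric K(Y,U)=-\Phi(Y,U)-\Phi(U,Y)=0.
\]
So $K=0$ and $\Phi$ is skew. As $\Phi$ has rank at most one, it vanishes.
\end{proof}

\begin{lemma}\label{entire}
The function $z(r)$ extends to an entire solution of {\rm(\ref{sys})}.
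\end{lemma}

\begin{proof}
Let $r_0\in\mathbb C$. The kernel of $J(r_0)^T$ is zero or an eigenspace of $\rho_0^T$. In both cases the image of $J(r_0)$ contains $\xi^\perp$ for some non-isotropic $\xi\neq0$. By Lemma \ref{inj}, $P(r_0)$ is injective on $\mathcal W$. Hence $P$ has a holomorphic left inverse $L$ on a disc about $r_0$.

A solution of (\ref{sys}) near any point of this disc satisfies the regular linear equation $z'=LQz$. It therefore extends holomorphically to the whole disc, where it still satisfies (\ref{sys}) by the identity theorem. Thus $z$ is analytic near $r=0$ and can be continued along every path in $\mathbb C$. The monodromy theorem finishes the proof.
\end{proof}

\subsection{Analysis at infinity}

Since $\dim\ker\rho_0^T\le1$, there is a real unit vector $\eta$ such that $H=\eta^\perp$ lies in the image of $\rho_0$. Choose a linear map $\iota:H\to V$ with $\rho_0\iota Y=Y$.

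\begin{lemma}\label{liou}
Every entire solution of {\rm(\ref{sys})} is zero.
\end{lemma}

\begin{proof}
For $X,Y\in H$, put $x=\iota X$ and $y=\iota Y$ in (\ref{j1}) and (\ref{j2}), and divide (\ref{j2}) by $r$. Since $J\iota Y=r(Y+r^{-1}\iota Y)$, we obtain a system
\begin{equation}\label{inf}
\tilde P(1/r)\,rz'=\tilde Q(1/r)\,z
\end{equation}
with polynomials $\tilde P$ and $\tilde Q$. By Lemma \ref{inj}, $\tilde P(0)$ is injective. Hence $|rz'|\le \mathrm{const}\cdot|z|$ for large $|r|$. So $z$ has polynomial growth, and it is a polynomial by Liouville's theorem.

Suppose that $z\neq0$ has degree $j\ge0$. For the rest of the proof $(\Phi,K)\in\mathcal W$ denotes its leading coefficient. The terms of order $r^j$ in (\ref{inf}) give, for $X,Y\in H$ and $Z,U\in V$,
\begin{equation}\label{l1}
(j+2)\Phi(Z,Y)-\Phi(Y,Z)+\varphi\la Z,Y\ra=0,
\end{equation}
\begin{equation}\label{l2}
\begin{split}
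(j+2)K(X,Y,Z,U)={}&\la X,Z\ra\Phi(Y,U)-\la X,U\ra\Phi(Y,Z)\\
&-\la Y,Z\ra\Phi(X,U)+\la Y,U\ra\Phi(X,Z).
\end{split}
\end{equation}

By (\ref{l1}), the restriction of $\Phi$ to $H\times H$ is $c\la\cdot,\cdot\ra$ for a number $c$ with $\varphi=-(j+1)c$. Hence $\Phi(\eta,\eta)=\varphi-(d-1)c=-(j+d)c$. Let $s=\sum K(e_a,e_b,e_a,e_b)$, summed over an orthonormal basis of $H$. From (\ref{alg}) and from (\ref{l2}) we get, respectively,
\[
s=-2\varphi+4\Phi(\eta,\eta)=-2(j+2d-1)c,\qquad s=\frac{2(d-1)(d-2)}{j+2}\,c .
\]
The first coefficient is negative and the second is nonnegative, so $c=0$.

Next, (\ref{l1}) with $Z=\eta$ gives $\Phi(Y,\eta)=(j+2)\Phi(\eta,Y)$ for $Y\in H$. Then (\ref{l2}) gives $\Ric K(Y,\eta)=(d-2)\Phi(\eta,Y)$, while (\ref{alg}) gives $\Ric K(Y,\eta)=-(j+3)\Phi(\eta,Y)$. So $\Phi(\eta,Y)=0$, and altogether $\Phi=0$. By (\ref{l2}) and Lemma \ref{inj}, also $K=0$. This is a contradiction.
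\end{proof}

Lemmas \ref{entire} and \ref{liou} prove Proposition \ref{p2}.

\section{Analysis of the Bianchi identity for type II(abd)}

\begin{prop}\label{pabd}
If $\Phi=0$ near $p$ and $K(p)\neq0$, then $d\ge4$ and $\rho_0^T$ preserves an isotropic plane in $V_{\mathbb C}$.
\end{prop}

By (\ref{alg}), $K$ is Ricci-flat. This forces $d\ge4$. Let $\mathcal S$ be the space of complex algebraic curvature tensors $w$ such that
\begin{equation}\label{S}
\sum_{{\rm cyc}\ x,y,z}w(x,y,\rho_0z,u)=0,\qquad
\sum_iw(\rho_0^ke_i,y,e_i,u)=0\quad(k\ge0).
\end{equation}
The {\it image} of $w$ is the span of the bivectors $w(x,y,\cdot,\cdot)$. The first identity in (\ref{S}) has the form of the integrability condition of a Codazzi tensor. The construction of $w_t$ below is borrowed from that setting \cite{DS}.

\begin{lemma}\label{eig}
There are a nonzero $w\in\mathcal S$ and $\lambda,\mu\in\mathbb C$ such that every $\omega$ in the image of $w$ satisfies
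\begin{equation}\label{eigen}
\rho_0^T\omega+\omega\rho_0=(\lambda+\mu)\omega,\qquad\rho_0^T\omega\rho_0=\lambda\mu\,\omega .
\end{equation}
\end{lemma}

\begin{proof}
With $\Phi=0$, equation (\ref{j2}) says that $K(Jx,Jy,\cdot,\cdot)$ is constant. So $K(r)=w_*(J^{-1}\cdot,J^{-1}\cdot,\cdot,\cdot)$, where $w_*=K(p)$. The first Bianchi identity for $K(r)$ gives the first condition in (\ref{S}) for $w_*$. Expanding $\Ric K(r)(Jy,u)=0$ in powers of $r$ gives the second. Hence $\mathcal S\ne0$.

For $w\in\mathcal S$ and $t\in\mathbb C$, put $L=\rho_0-t$ and $w_t=w(\cdot,\cdot,L\,\cdot,L\,\cdot)$. By (\ref{S}), $w_t$ satisfies the first Bianchi identity. It is skew in each pair, so it is a curvature tensor. Pair symmetry then gives $w_t=w(L\,\cdot,L\,\cdot,\cdot,\cdot)$. From this expression, $\sum_{\rm cyc}w_t(x,y,Lz,u)=0$, and $w_t$ satisfies the trace conditions in (\ref{S}). So $w_t\in\mathcal S$.

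The operators $w\mapsto w_t$ on $\mathcal S$ commute, and so they have a common eigenvector $w$. Its eigenvalue is a monic quadratic polynomial $(t-\lambda)(t-\mu)$. Comparing the coefficients of powers of $t$ gives (\ref{eigen}).
\end{proof}

\begin{lemma}\label{four}
Let $Z\subset V_{\mathbb C}$ have dimension four, and let $w\in S^2\Lambda^2Z$ be a nonzero Ricci-flat curvature tensor. Then the image of $w$ contains a bivector $\xi\wedge\zeta\neq0$ such that $\xi,\zeta$ span an isotropic plane.
\end{lemma}

\begin{proof}
We use the following remark. If a nonzero symmetric $2$-tensor has zero trace with respect to a quadratic form, then its image contains a nonzero vector on which the form vanishes. This is clear in rank one, and in higher rank the image contains a complex plane.

Let $q$ be the restriction of the inner product to $Z$. We distinguish cases by its rank.

If $q=0$, apply the remark to the Pfaffian on $\Lambda^2Z$. The corresponding trace of $w$ vanishes by the first Bianchi identity.

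If $q$ has rank four, then $w=w^++w^-$ with trace-free $w^\pm\in S^2\Lambda^\pm$. The nonzero null elements of $\Lambda^\pm$ represent isotropic planes, so the remark applies.

If $q$ has rank three, write $Z=Z_0\oplus\mathbb C\xi$, where $\xi$ spans the radical. Identify $\Lambda^2Z=\Lambda^2Z_0\oplus(\xi\wedge Z_0)$ with $Z_0\oplus Z_0$ by the Hodge star of $Z_0$, and write
$w=\left(\begin{smallmatrix}w_0&w_1\\ w_1^T&w_2\end{smallmatrix}\right)$.
Ricci-flatness means that $w_0=0$, $w_1=w_1^T$ and $\tr w_2=0$. The Bianchi identity means that $\tr w_1=0$. The image of $w$ contains $\xi\wedge\im w_1$, and it equals $\xi\wedge\im w_2$ if $w_1=0$. Apply the remark to $w_1$ or $w_2$.

If $q$ has rank one or two, then $q=\beta\gamma$ for nonzero $\beta,\gamma\in Z^*$. Their kernels are isotropic and three-dimensional. So it suffices to find a nonzero element of the image in $\Lambda^2\ker\beta$ or $\Lambda^2\ker\gamma$. Regard $w$ as a multilinear form on $Z^*$. Ricci-flatness reads $w(\beta,y,\gamma,u)+w(\gamma,y,\beta,u)=0$. With the Bianchi identity this gives
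\[
w(\beta,\gamma,y,u)=2w(\beta,y,\gamma,u).
\]
Taking $u=\gamma$ shows that $w(\beta,\gamma,\cdot,\cdot)\in\Lambda^2\ker\gamma$. If this bivector is zero, then $w(\beta,y,\cdot,\cdot)\in\Lambda^2\ker\gamma$ for all $y$. If these are all zero too, the whole image lies in $\Lambda^2\ker\beta$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{pabd}.}
Suppose that $\rho_0^T$ preserves no isotropic plane. Then its eigenspaces have dimension at most three. Take $w,\lambda,\mu$ from Lemma \ref{eig}, labelled so that $\dim\ker(\rho_0^T-\mu)\ge\dim\ker(\rho_0^T-\lambda)$. By (\ref{eigen}), $(\rho_0^T-\lambda)(\rho_0^T-\mu)\omega=0$ for every $\omega$ in the image of $w$. So $w\in S^2\Lambda^2Z$, where $Z=\ker(\rho_0^T-\lambda)(\rho_0^T-\mu)$.

Assume that $\dim Z\ge5$. The map $\rho_0^T-\mu$ sends $Z$ into $\ker(\rho_0^T-\lambda)$. Hence its kernel has dimension three, and $(\rho_0^T-\mu)Z$ has dimension at least two. Choose an isotropic $\xi$ in the latter space. The space
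\[
Z_\xi=\{\zeta:(\rho_0^T-\mu)\zeta\in\mathbb C\xi\}
\]
has dimension four and contains $\xi$. So $(Z_\xi\cap\xi^\perp)/\mathbb C\xi$ has dimension at least two and contains an isotropic vector, represented by some $\zeta$. Then $\xi,\zeta$ span an invariant isotropic plane, a contradiction.

So $\dim Z\le4$, and Lemma \ref{four} applies to a four-dimensional space containing $Z$. The resulting bivector $\xi\wedge\zeta$ satisfies the first equation in (\ref{eigen}), that is,
\[
\rho_0^T\xi\wedge\zeta+\xi\wedge\rho_0^T\zeta=(\lambda+\mu)\,\xi\wedge\zeta .
\]
Hence its plane is invariant, again a contradiction.\hfill\rule{.5em}{1em}

\section{Analysis of the Bianchi identity for type III}

In this section we work at one point, and all tensors are real.

\begin{prop}\label{p3}
If a tensor $\psi\ne0$ satisfies {\rm(\ref{cyc})}, {\rm(\ref{c1})} and {\rm(\ref{c2})}, then $\rho$ has the form in Theorem \ref{main} {\rm(iii)}.
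\end{prop}

We may assume $\rho\ne0$. Put $E=\im\rho$, $\hat E=\im\rho^T$ and $m=\dim E$. Note that $\hat\nu=0$ for $\nu\in E^\perp$.

For $X\in\ker\rho$ and $U\in E$, condition (\ref{c1}) gives $\psi(X;U,Z)+\la U,Z\ra\tau(X)=0$. Taking $Z=U\neq0$ shows that $\tau(X)=0$, and then $\psi_X(U,\cdot)=0$. Therefore
\begin{equation}\label{ker}
\tau\in\hat E,\qquad\psi_X\in\Lambda^2E^\perp\ \ (X\in\ker\rho),\qquad\psi(\,\cdot\,;U,Z)\in\hat E\ \ (U\in E).
\end{equation}
To each $X\in\ker\rho$ we attach the bilinear form $B(Y,Z)=\psi(Y;X,Z)$. By (\ref{cyc}) and (\ref{ker}),
\begin{equation}\label{Bprop}
B-B^T=\psi_X,\qquad\tr B=0.
\end{equation}
Since $\alpha(X,\cdot)=-\hat X$ and $X\perp\hat E$, contracting (\ref{c2}) with $X$ gives
\begin{equation}\label{con}
\hat X\wedge\psi(\,\cdot\,;U,W)=\psi_X(U,W)\,\alpha-\hat U\wedge B^TW+\hat W\wedge B^TU .
\end{equation}

\begin{lemma}\label{m1}
We have $m\ge2$.
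\end{lemma}

\begin{proof}
Suppose that $E=\mathbb Re$ with $|e|=1$. Then $\alpha=\hat e\wedge e$, and $\psi(\,\cdot\,;e,Z)\in\mathbb R\hat e$ by (\ref{ker}). So (\ref{c2}) with $U=e$ gives $\hat e\wedge\psi_W=0$ for $W\perp e$. By (\ref{cyc}) the same holds for $W=e$. Hence $\psi_W=\hat e\wedge AW$ for a linear map $A:V\to\hat e^\perp$, and $A\ne0$.

Now $\tau=(\tr A)\hat e-A\hat e$ lies in $\mathbb R\hat e$, so $A\hat e=0$. Then (\ref{cyc}) shows that $A$ is symmetric. For $Y\perp\hat e$ we have
\[
0=\psi_Y(e,\cdot)=\la\hat e,e\ra AY-\la AY,e\ra\hat e .
\]
Hence $\hat e\perp e$ and $Ae=0$. Finally, (\ref{c2}) with $U=\hat e$ and $W\perp e$ gives $\hat e\wedge e\wedge AW=0$. As $AW$ is orthogonal to $e$ and $\hat e$, we get $A=0$, a contradiction.
\end{proof}

\begin{lemma}\label{red}
We have $\ker\rho=E^\perp$, and hence $\hat E=E$.
\end{lemma}

\begin{proof}
Otherwise there is $X\in\ker\rho$ with $\hat X\ne0$. In particular $\alpha\neq0$. From (\ref{ker}) and (\ref{con}),
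\begin{equation}\label{three}
\hat X\wedge\hat U\wedge B^T\nu=0\qquad(U\in E,\ \nu\in E^\perp).
\end{equation}
As $m\ge2$, this implies $B^TE^\perp\subset\hat E$. Put $k=B^TX=\psi_X(X,\cdot)$, which lies in $E^\perp$. Taking $U=X$ in (\ref{con}) gives
\begin{equation}\label{UX}
\hat X\wedge(B+B^T)W=\la k,W\ra\,\alpha+\hat W\wedge k .
\end{equation}

We first show that $k=0$. Suppose not. With $W=k$, equation (\ref{UX}) becomes
\begin{equation}\label{dec}
|k|^2\alpha=\hat X\wedge(B+B^T)k .
\end{equation}
So $\hat X\wedge\alpha=0$. Then (\ref{UX}) gives $\hat X\wedge\hat W\wedge k=0$ for all $W$, whence $k\in\hat E$. Contracting (\ref{dec}) with elements of $\ker\rho$ shows that $\rho^T(\ker\rho)=\mathbb R\hat X$. Thus $E+\hat E=(\ker\rho\cap\ker\rho^T)^\perp$ has dimension $m+1$, and so it equals $E+\mathbb Rk$.

Since $0\ne\alpha\in\Lambda^2(E+\hat E)$, the vector $(B+B^T)k$ lies in $E+\hat E$ by (\ref{dec}). So does $B^Tk$, and therefore so does $v=(B-B^T)k=\psi_X(\cdot,k)$. But $v$ is orthogonal to $E$ and to $k$, so $v=0$. This contradicts $\la v,X\ra=|k|^2$.

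Thus $k=0$. By (\ref{UX}), $B+B^T$ is a multiple of $\hat X\otimes\hat X$. Its trace is zero, so it vanishes, and $B=\frac12\psi_X\in\Lambda^2E^\perp$.

Suppose that $B\ne0$. Its image has dimension at least two. By (\ref{three}) this image lies in every plane of $\hat E$ that contains $\hat X$. Hence $m=2$ and $\hat E=\im B\perp E$, so that $\alpha$ has rank four. On the other hand, (\ref{con}) with $U,W\in E^\perp$ and $\psi_X(U,W)\ne0$ shows that $\alpha$ is decomposable. Therefore $B=0$.

Now (\ref{con}) gives $\hat X\wedge\psi(\,\cdot\,;U,W)=0$ for all $U,W$. With (\ref{cyc}), this yields $\psi=\hat X\otimes(\hat X\wedge u)$ for some $u\ne0$ orthogonal to $\hat X$. Then $\tau=-|\hat X|^2u$. Since $B=0$, condition (\ref{c1}) with our vector $X$ in the place of $Z$ says that $\hat X\otimes\tau$ is symmetric. This is impossible.
\end{proof}

\noindent{\bf Proof of Proposition \ref{p3}.}
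By Lemma \ref{red}, $\rho$ vanishes on $E^\perp$ and restricts to an automorphism of $E$. We must show that $m=2$ and that $\rho+\rho^T$ is a scalar on $E$.

Let $\nu\in E^\perp$ and $U\in E$. By (\ref{c2}) and (\ref{ker}), $\hat U\wedge\psi_\nu\in\Lambda^3E$, while $\psi_\nu\in\Lambda^2E^\perp$. Hence $\psi_\nu=0$ for all $\nu\in E^\perp$. By (\ref{Bprop}), the form $B$ attached to $X=\nu$ is then a trace-free symmetric form on $E$. Equations (\ref{c1}) and (\ref{con}) become
\[
(B\rho)^T=B\rho,\qquad\hat U\wedge BW+BU\wedge\hat W=0 .
\]

Suppose that $B\ne0$ for some $\nu$. The second equation says that $B(\rho^T)^{-1}\in\mathfrak{gl}(E)$ acts as zero on $\Lambda^2E$. This representation is faithful for $m\ge3$, and it is the trace for $m=2$. So $m=2$ and $\tr(B\rho^{-1})=0$. Since $(\det\rho)\rho^{-1}=\tr\rho-\rho$ on $E$, we get $\tr(B\rho)=0$. Thus $\rho=B^{-1}(B\rho)$ is a product of two trace-free symmetric $2\times2$ matrices, and it has the form $S$.

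In the remaining case $\psi$ is a tensor on $E$. Write $\tau=\hat v$ with $v\in E$, and put $\chi_Y=\psi_Y-v\wedge\rho Y$. By (\ref{c1}), $\chi(\rho^{-1}U;W,Z)$ is symmetric in $U,W$. It is also skew in $W,Z$, so it vanishes. Hence $\psi_Y=v\wedge\rho Y$ and $v\ne0$. Using (\ref{cyc}) we obtain
\[
\psi(\,\cdot\,;U,W)=\la v,U\ra\hat W-\la v,W\ra\hat U,\qquad\psi_W=\la v,W\ra\alpha+v\wedge\hat W .
\]
Now (\ref{c2}) reduces to $v\wedge\hat U\wedge\hat W=0$ for all $U,W$, so $m=2$. The trace formula in (\ref{cyc}) gives $(\rho+\rho^T)v=(\tr\rho)v$. Thus the trace-free symmetric matrix $\rho+\rho^T-\tr\rho$ on the plane $E$ is singular, and hence zero.\hfill\rule{.5em}{1em}

\section{Optical matrices of multiple WANDs}

{\bf Proof of Theorem \ref{main}.}
The orthogonal group is compact. So each of the forms in the theorem defines a closed set of matrices.

(iii) If $p$ is in the closure of $\{\psi\ne0\}$, apply Lemma \ref{B3} and Proposition \ref{p3}, and pass to the limit. Otherwise $C$ has type N near $p$, and Lemma \ref{typeN} applies.

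(i) If $\Phi$ and $K$ vanish near $p$, the claim follows from (iii). Otherwise $p$ is a limit of points of type II, and we may assume that it is such a point. By Proposition \ref{p2}, $\rho^T$ has an isotropic eigenvector. After scaling it is $e_1+ie_2$ with $e_1,e_2$ real and orthonormal. Then $\rho^T$ preserves the plane of $e_1,e_2$ and acts on it as multiplication by a complex number. This is (\ref{form}).

(ii) Let $\Pi$ be the isotropic plane of Proposition \ref{pabd}. It contains no nonzero real vector, so $\Pi\oplus\bar\Pi$ is the complexification of a real four-dimensional subspace invariant under $\rho^T$. The complex structure equal to $i$ on $\Pi$ and to $-i$ on $\bar\Pi$ is orthogonal. It commutes with the restriction of $\rho^T$, and hence with the transpose $S_4$ of that restriction.\hfill\rule{.5em}{1em}

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
Part (i) follows from Theorem \ref{main} (iii), since $SS^T=S^TS=(a^2+b^2)I$ and $S+S^T=2aI$. For (ii), the numbers $a\pm ib$ in (\ref{form}) are eigenvalues of $\rho$. So $b=0$, and $\rho-a$ has two zero rows.\hfill\rule{.5em}{1em}

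\medskip
The form in Theorem \ref{main} (iii) is attained by products of four-dimensional Ricci-flat spacetimes of type III or N with flat space. For the other two forms we use spacetimes with a continuum of multiple WANDs; compare the examples in \cite{GR,OPPR,OPP3}.

\begin{prop}\label{sharp}
For $n\ge4$, every matrix {\rm(\ref{form})} with $S=0$ is the optical matrix at some point of a geodesic multiple WAND of an Einstein spacetime with $C\ne0$. For $n\ge7$ and $a\in\mathbb R$, every matrix
$\left(\begin{smallmatrix}aI_4&0\\ *&*\end{smallmatrix}\right)$
occurs in this way in a Ricci-flat spacetime of type II(abd).
\end{prop}

\begin{proof}
Consider a warped product $M=M_1\times_fM_2$ with Lorentzian base $M_1$. Let $\Sigma\subset M_1$ be a spacelike hypersurface with unit normal $e_0$. On $\Sigma\times M_2$ put $\ell=c(e_0+u)$. Here $c\neq0$ is a constant, and $u$ is a unit vector field tangent to $\Sigma$ that may depend on both factors. Extend $\ell$ along geodesics near a point $p\in\Sigma\times M_2$. The copies of $M_1$ are totally geodesic, so $\ell$ remains tangent to them.

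The screen at $p$ is $TM_2\oplus V_1$, where $V_1=u^\perp\subset T\Sigma$. The $TM_2$-component of $\rho X$ is $\ell(\log f)$ times that of $X$. The derivative of $u$ along the screen can be any linear map into $V_1$. So the $V_1$-component of $\rho$ can be prescribed freely.

For the first claim, take $f=1$ and $M=dS_{n-2}\times S^2$ with equal Einstein constants. Its Weyl tensor is a nonzero combination of Kulkarni--Nomizu products of the two factor metrics. Hence every null vector tangent to $M_1$ satisfies (\ref{wand}).

For the second claim, take $M_1=\mathbb R^{1,n-6}\times(0,\infty)$ with $f$ the last coordinate, and $M_2=S^2\times S^2$ with Einstein constant $3$. Then $M$ is the product of a Minkowski space and a non-flat Ricci-flat cone. Every vector tangent to $M_1$ annihilates $C$. So (\ref{wand}) holds and $\Phi=0\ne K$. Finally, $a=\ell(\log f)$ takes any real value for suitable $c$ and $u(p)$.
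\end{proof}

\end{document}
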